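\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\F}{\mathcal F}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\DeclareMathOperator{\TGeo}{TGeo}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Curvature-dimension bounds for generalized cones]{A characterization of timelike curvature-dimension bounds for generalized cones}
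\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a Lorentzian generalized cone $-I\times_f^N X$ over an essentially nonbranching metric measure space satisfies the timelike curvature-dimension condition $\TCD_p(NK,N+1)$. This happens if and only if $f''+Kf\le 0$ and $X$ satisfies $\CD((N-1)\kappa_f,N)$, where $\kappa_f=\esssup\,(ff''-(f')^2)$. The warping function is only assumed to be continuous. The theorem extends a result of Ketterer from Ricci limit fibers to essentially nonbranching $\CD$ fibers, as had been conjectured, and it lowers the curvature required of the fiber to the optimal value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curvature of a warped product is governed by a concavity property of the warping function and a curvature bound for the fiber. For metric spaces this principle is a theorem both for Alexandrov curvature \cite{AB} and for the $\mathsf{RCD}$ condition \cite{Ke15,Ke25b}. Its Lorentzian counterpart concerns the generalized cones $-I\times_fX$ of Alexander, Graf, Kunzinger and S\"amann \cite{AGKS}. These are nonsmooth Robertson--Walker spacetimes, built from an open interval $I$, a continuous function $f:I\to(0,\infty)$ and a metric space $X$. If $X$ carries a measure $\m$, then $-I\times_f^NX$ denotes the cone with the measure $f^Ndt\otimes\m$.

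We ask when $-I\times^N_fX$ satisfies the timelike curvature-dimension conditions of Cavalletti--Mondino \cite{CM24} and Braun \cite{Br}. The known sufficient conditions require $f$ to be $\F K$-concave, that is $f''+Kf\le0$ as a distribution. They involve the constant
\[
K_f=-\inf_I\{Kf^2+|\partial f|^2\},
\]
where $|\partial f|$ is the local slope. Calisti, Ketterer and S\"amann \cite{CKS} proved the timelike measure contraction property when $f$ is smooth and $X$ is an essentially nonbranching $\CD((N-1)K_f,N)$ space. Ketterer removed the smoothness of $f$ for nonbranching fibers \cite[Theorem 1.3]{Ke26}. He also obtained the stronger condition $\TCD^e_p(NK,N+1)$ when $X$ is a limit of Riemannian $N$-manifolds with $\ric\ge(N-1)K_f$ \cite[Theorem 1.2]{Ke26}. That proof passes to the limit from smooth spacetimes. The case of $\CD$ fibers, which need not admit a Riemannian approximation, is left there as a conjecture; see also \cite{Ke25a}.

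\smallskip
\paragraph{\bf A. The characterization}
We prove the conjecture for essentially nonbranching fibers, under a weaker curvature assumption that is also necessary. An $\F K$-concave function is twice differentiable almost everywhere, so we can set
\[
\kappa_f=\esssup_I\,\{ff''-(f')^2\}\in(-\infty,\infty].
\]
Throughout, $(X,d)$ is a proper geodesic space with more than one point, and $\m$ is a Radon measure with full support.

\begin{theorem}\label{th:main}
Let $K\in\R$ and $N\in(1,\infty)$. Let $f:I\to(0,\infty)$ be continuous, let $(X,d,\m)$ be essentially nonbranching, and put $Y=-I\times_f^NX$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is $\F K$-concave, $\kappa_f<\infty$, and $X$ satisfies $\CD((N-1)\kappa_f,N)$.
\item[(ii)] $Y$ satisfies $\TCD_p(NK,N+1)$ and $\TCD^e_p(NK,N+1)$ for every $p\in(0,1)$.
\item[(iii)] $Y$ satisfies $w\TCD^*_p(NK,N+1)$ or $w\TCD^e_p(NK,N+1)$ for some $p\in(0,1)$.
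\end{enumerate}
\end{theorem}

Since $ff''\le-Kf^2$, we have $\kappa_f\le K_f$. Ricci limit spaces are essentially nonbranching \cite{RS}, and (ii) implies the timelike measure contraction property \cite{CM24,Br}. Hence, for $N>1$, the three results above are special cases of Theorem \ref{th:main}. The theorem covers all $\mathsf{RCD}$ fibers and all reversible Finsler fibers with the stated curvature bound. We make no claim about fibers that fail to be essentially nonbranching.

\begin{example}
Let $K=0$. For $f(t)=t^a$ on $(0,1)$, with $0<a<1$, we have $K_f=-a^2$ and $\kappa_f=-a$. For the function $f(t)=\min\{t,2-t\}$ on $(0,2)$ considered in \cite{Ke26}, we have $K_f=0$ and $\kappa_f=-1$. So the cone over hyperbolic space $\mathbb H^N$ with this warping function satisfies $\TCD_p(0,N+1)$.
\end{example}

For smooth $f$ and a Riemannian $N$-manifold $X$, the bound $\ric^X\ge(N-1)\kappa_f$ is the classical form of the null energy condition. The constant $\kappa_f$ also appears as a necessary bound in \cite[Theorem 4.10]{CKS}, where $f$ is smooth and $X$ is an interval. A converse for general fibers is given in \cite[Theorem 6.1]{CKS}, for smooth $f$ and under a nonbranching assumption on the cone itself. It is formulated with $K_f$, but that constant is too large in general by \cite[Remark 7.2]{Ke26}. We do not use these statements.

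Theorem \ref{th:main} also shows that, on these cones, the full, reduced and entropic conditions and their weak versions coincide and do not depend on $p$. Independence of $p$ for general spaces under essential nonbranching assumptions is announced in \cite{Ak}.

\smallskip
\paragraph{\bf B. Densities along optimal transports}
We derive (ii) from a pointwise estimate along every timelike optimal plan. We write $\m_Y=f^Ndt\otimes\m$.

\begin{theorem}\label{th:density}
Assume \textup{(i)} and let $p\in(0,1)$. Let $\nu$ be an $\ell_p$-optimal dynamical plan, concentrated on timelike geodesics, between compactly supported measures $\rho_0\m_Y$ and $\rho_1\m_Y$. Then for every $r\in(0,1)$ the measure $(e_r)_\sharp\nu$ has a density $\rho_r$, and for $\nu$-a.e.\ $\gamma$
\begin{equation}\label{eq:density}
\rho_r(\gamma_r)^{-\frac1{N+1}}\ge\tau^{(1-r)}_{NK,N+1}(\ell_\gamma)\,\rho_0(\gamma_0)^{-\frac1{N+1}}+\tau^{(r)}_{NK,N+1}(\ell_\gamma)\,\rho_1(\gamma_1)^{-\frac1{N+1}},
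\end{equation}
where $\ell_\gamma=\tau(\gamma_0,\gamma_1)$. Moreover, $\nu$ is concentrated on a timelike nonbranching set.
\end{theorem}

\paragraph{\bf Method}
A transport towards one point of $Y$ stays in the surfaces $I\times X_\alpha$, where the $X_\alpha$ are the needles of a single distance function on $X$. This is the two-dimensional localization of \cite{CKS}. A general transport is not confined to such surfaces. We sort its geodesics by two real numbers and show that those with the same label project to the needles of one $1$-Lipschitz function. For fixed $x\in X$ the label is a map between subsets of $\R^2$, so the ordinary area formula applies. It expresses the volume distortion as a needle density divided by a $2\times2$ determinant. A matrix inequality then bounds this quotient from above by a two-dimensional model, with equality at a prescribed time.

The idea of recovering a curvature-dimension inequality from the needles of level sets of a potential is due to Cavalletti and Milman \cite{CMi}; see also \cite{ACCMS}. Formula \eqref{eq:cov} and Lemma \ref{lem:mono} are matrix analogues of their change-of-variables formula and their third order estimate.

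\subsection{Overview}
Section \ref{sec:prel} fixes notation and recalls the needle decomposition. Section \ref{sec:cones} contains the computations on generalized cones. In Section \ref{sec:vol} we estimate the volume along a calibrated family of geodesics. In Section \ref{sec:suff} we prove Theorem \ref{th:density} and (i)$\Rightarrow$(ii). In Section \ref{sec:nec} we prove (iii)$\Rightarrow$(i). The implication (ii)$\Rightarrow$(iii) is trivial.

\section{Preliminaries}\label{sec:prel}

\subsection{Concavity}
Let $\sin_\kappa$ solve $v''+\kappa v=0$ with $v(0)=0$ and $v'(0)=1$, and let $\pi_\kappa\in(0,\infty]$ be its first positive zero. The distortion coefficients are
\[
\sigma^{(r)}_{K,N}(\theta)=\frac{\sin_{K/N}(r\theta)}{\sin_{K/N}(\theta)},\qquad
\tau^{(r)}_{K,N}(\theta)=r^{\frac1N}\sigma^{(r)}_{K,N-1}(\theta)^{1-\frac1N}\ge\sigma^{(r)}_{K,N}(\theta),
\]
with $\sigma^{(r)}_{K,N}(\theta)=\infty$ for $\theta\ge\pi_{K/N}$. A continuous function $k$ on an open interval is $\F\kappa$-concave if and only if
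\begin{equation}\label{eq:3pt}
k((1-r)\lambda_0+r\lambda_1)\ge\sigma^{(1-r)}_{\kappa,1}(\lambda_1-\lambda_0)k(\lambda_0)+\sigma^{(r)}_{\kappa,1}(\lambda_1-\lambda_0)k(\lambda_1)
\end{equation}
whenever $0<\lambda_1-\lambda_0<\pi_\kappa$. It is also equivalent that $\tilde k''+\kappa\tilde k\le0$ wherever a $C^2$ function $\tilde k$ touches $k$ from below. Such a $k$ is locally semiconcave. In particular it is locally Lipschitz, and the singular part of $k''$ is nonpositive. A positive function satisfying \eqref{eq:3pt} on a dense subset extends to a positive $\F\kappa$-concave function.

A positive function $h$ on an open interval is a \emph{$\kappa$-density} if $h^{1/(N-1)}$ is $\F\kappa$-concave.

\subsection{Metric measure spaces and needles}
For the conditions $\CD$ and $\MCP$ see \cite{St,Oh}; the first implies the second. The space $X$ is \emph{essentially nonbranching} if every $W_2$-optimal dynamical plan between absolutely continuous measures is concentrated on a nonbranching set of geodesics \cite{RS}. For a $1$-Lipschitz function $\phi:X\to\R$ put
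\[
R_\phi(x)=\{x':|\phi(x)-\phi(x')|=d(x,x')\},\qquad\mathcal T_\phi=\{x:R_\phi(x)\neq\{x\}\}.
\]

\begin{theorem}\label{th:needles}
Let $X$ be essentially nonbranching and satisfy $\MCP(K',N')$ for some $K'\in\R$ and $N'\in(1,\infty)$.
\begin{enumerate}
\item[(a)] For every $1$-Lipschitz $\phi$, the set $\mathcal T_\phi$ is, up to a null set, a disjoint union of \emph{needles} $X_\alpha$. The function $\phi$ maps $X_\alpha$ isometrically onto an open interval, and $R_\phi(x)=\overline{X_\alpha}$ for $x\in X_\alpha$. There is a disintegration
\[
\m|_{\mathcal T_\phi}=\int(h_\alpha\circ\phi)\,\mathcal H^1|_{X_\alpha}\,d\mathfrak p(\alpha)
\]
with a probability measure $\mathfrak p$ and positive continuous functions $h_\alpha$.
\item[(b)] $X$ satisfies $\CD((N-1)\kappa,N)$ if and only if, for every $\phi$, almost every $h_\alpha$ is a $\kappa$-density.
\end{enumerate}
\end{theorem}

Part (a) and the ``only if'' in (b) are \cite[Theorems 3.4 and 3.6]{CM20}, which build on \cite{CM17} and on the maximality of needles in \cite[Section 7]{CMi}. The ``if'' is proved in \cite{CMi} for finite $\m$ and in \cite[Section 4]{Li} in general.

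\begin{remark}\label{rem:cond}
We will condition in two stages. Let $\n$ be a finite measure on a standard Borel space, with conditional probabilities $\n^\gamma$ with respect to a Borel map $\Gamma$. Suppose $\n=\int\n_w\,d\mathfrak w(w)$, where $\n_w$ is concentrated on $\{\Phi=w\}$ and $\Phi$ is a Borel function of $\Gamma$. Then, for a.e.\ $w$, the $\n^\gamma$ are also conditional probabilities of $\n_w$. To see this, test against products of an arbitrary function of $\Phi$ with members of a countable determining family. Hence a Borel property of $(\gamma,\n^\gamma)$ holds almost surely for $\n$ once it does so for each $\n_w$ separately.
\end{remark}

\subsection{Timelike curvature-dimension conditions}
We follow \cite{CM24,Br,Ke26}. Let $\tau$ be the time separation of $Y$. The set $\TGeo(Y)$ consists of the continuous curves $\gamma:[0,1]\to Y$ with $\tau(\gamma_r,\gamma_{r'})=(r'-r)\ell_\gamma>0$ for $r<r'$, and $e_r(\gamma)=\gamma_r$. A coupling of two compactly supported probability measures is \emph{$\ell_p$-optimal} if it maximizes $\int\tau^p\,d\pi$ among causal couplings. A measure $\nu$ on geodesics is an \emph{$\ell_p$-optimal dynamical plan} if $(e_0,e_1)_\sharp\nu$ is $\ell_p$-optimal. We write $\mu_r=(e_r)_\sharp\nu$ and denote its density by $\rho_r$. A pair $(\mu_0,\mu_1)$ is \emph{timelike $p$-dualizable} if some optimal coupling is concentrated on $\{\tau>0\}$.

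The condition $\TCD_p(K,n)$ asks that every such pair of absolutely continuous measures admit an optimal dynamical plan and an optimal coupling $\pi$ concentrated on $\{\tau>0\}$ with
\[
\int\rho_r^{1-\frac1{n'}}d\m_Y\ge\int\Big[\tau^{(1-r)}_{K,n'}(\tau(y_0,y_1))\rho_0(y_0)^{-\frac1{n'}}+\tau^{(r)}_{K,n'}(\tau(y_0,y_1))\rho_1(y_1)^{-\frac1{n'}}\Big]d\pi
\]
for all $r$ and all $n'\ge n$. The reduced condition $\TCD^*_p(K,n)$ uses the coefficients $\sigma_{K,n'}$ instead. The entropic condition $\TCD^e_p(K,n)$ asks, for pairs of finite entropy and $U_n=\exp(-\mathrm{Ent}_{\m_Y}/n)$, that
\[
U_n(\mu_r)\ge\sigma^{(1-r)}_{K,n}(\|\tau\|_{L^2(\pi)})U_n(\mu_0)+\sigma^{(r)}_{K,n}(\|\tau\|_{L^2(\pi)})U_n(\mu_1).
\]
The weak conditions, marked by $w$, concern only strongly timelike $p$-dualizable pairs. All we need is that these include the pairs with $\spt\mu_0\times\spt\mu_1\subset\{\tau>0\}$ \cite{CM24}.

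\section{Generalized cones}\label{sec:cones}

\subsection{Geodesics}
A future directed causal curve in $Y$ can be written as $t\mapsto(t,\beta(t))$ with $f|\beta'|\le1$. Its length is $\int\sqrt{1-f^2|\beta'|^2}\,dt$, and $\tau$ is the supremum of these lengths \cite{AGKS}. For $c\in\R$ put
\[
E(t,c)=\sqrt{1+c^2/f(t)^2},\qquad\text{so that}\qquad E_c=\frac c{f^2E},\quad E_{cc}=\frac1{f^2E^3},\quad E-cE_c=\frac1E .
\]
By the Cauchy--Schwarz inequality, for $|v|\le1/f$,
\begin{equation}\label{eq:CS}
\sqrt{1-f^2v^2}\le E-cv,\quad\text{with equality if and only if }v=E_c .
\end{equation}
The map $c\mapsto\int_t^{t'}E_c$ is an increasing bijection from $\R$ onto $(-\int_t^{t'}f^{-1},\int_t^{t'}f^{-1})$. Integrating \eqref{eq:CS} therefore gives the following explicit form of fiber independence \cite[Theorem 3.29]{AGKS}.

\begin{lemma}\label{lem:geo}
For $y=(t,x)$ and $y'=(t',x')$, we have $y\ll y'$ if and only if $d(x,x')<\int_t^{t'}f^{-1}$. In this case
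\begin{equation}\label{eq:tau}
\tau(y,y')=T_{t,t'}(d(x,x')),\qquad T_{t,t'}(\lambda):=\min_{c\in\R}\Big\{\int_t^{t'}E(\cdot,c)-c\lambda\Big\}.
\end{equation}
The minimizer is the unique $c$ with $\int_t^{t'}E_c=\lambda$. Up to parametrization, the timelike geodesics from $y$ to $y'$ are the curves $(s,\beta(s))$ where $\beta$ is a minimizing curve from $x$ to $x'$ with speed $E_c(s,c)$. Their proper time element is $ds/E$.
\end{lemma}

We call $c\ge0$ the \emph{constant} of the geodesic. The timelike geodesics whose pairs of endpoints lie in a given compact subset of $\{\tau>0\}$ form a compact set.

\subsection{The action}
Fix $p\in(0,1)$. For $\xi\in(-\infty,0)\times\R$ define $\ell>0$, $\omega>0$, $c\in\R$ and $H$ by
\[
\xi_1=-(1-p)\ell^p,\qquad\omega=p\ell^{p-1},\qquad\xi_2=\omega c,\qquad H(t,\xi)=\omega E(t,c)=\sqrt{\omega^2+\xi_2^2/f^2}.
\]
As a function of $\xi_1$, $\omega$ satisfies $\omega'=1/\ell$ and $\omega''>0$. Differentiating $H$ in $\xi$ gives
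\begin{equation}\label{eq:H}
\nabla H=\Big(\frac1{\ell E},E_c\Big),\qquad\nabla^2H=Q\diag\Big(\frac1E,E_{cc}\Big)Q^T,
\end{equation}
where $Q$ has the columns $\sqrt{\omega''}\,(1,0)$ and $\omega^{-1/2}(-c/\ell,1)$. The matrix $Q$ is invertible and does not depend on $t$. We set
\[
M(s,t)=\int_s^t\nabla^2H(\cdot,\xi),
\]
which is positive definite for $s<t$.

A geodesic $\gamma\in\TGeo(Y)$ determines a vector $\xi_\gamma$ through its length $\ell_\gamma$ and its constant $c_\gamma$. Let $I_\gamma$ be the open interval between the base coordinates of its endpoints. Define $r_\gamma$ and $x_\gamma$ on $I_\gamma$ by $\gamma(r_\gamma(t))=(t,x_\gamma(t))$. Then $(r_\gamma',|x_\gamma'|)=\nabla H(\cdot,\xi_\gamma)$.

For $q=(q_1,q_2)$ with $q_1>0$ and $|q_2|<\int_t^{t'}f^{-1}$ we define the action
\[
S_{t,t'}(q)=q_1^{1-p}\,T_{t,t'}(q_2)^p .
\]

\begin{lemma}\label{lem:S}
The action is strictly decreasing in $|q_2|$, and
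\begin{equation}\label{eq:super}
S_{t,t''}(q+q')\ge S_{t,t'}(q)+S_{t',t''}(q').
\end{equation}
The equation $\int_t^{t'}\nabla H(\cdot,\zeta)=q$ has a unique solution $\zeta$, which is $C^1$ in $(t,t',q)$, and
\begin{equation}\label{eq:dS}
dS=H(t',\zeta)\,dt'-H(t,\zeta)\,dt-\zeta\cdot dq .
\end{equation}
In particular, $S$ is $C^{1,1}_{\rm loc}$ in $(t,t',q)$ if $f$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Monotonicity follows from $T'=-c$. We have $q_1^{1-p}T^p\le p\ell^{p-1}T+(1-p)\ell^pq_1$, with equality exactly for $T=\ell q_1$. Together with \eqref{eq:tau} this gives
\[
S_{t,t'}(q)=\min_\xi\Big\{\int_t^{t'}H(\cdot,\xi)-\xi\cdot q\Big\},
\]
and \eqref{eq:super} follows. The function being minimized has Hessian $M(t,t')>0$. So the minimizer $\zeta$ is its only critical point, and $\zeta$ is $C^1$ by the implicit function theorem. Differentiating the minimum gives \eqref{eq:dS}.
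\end{proof}

\subsection{The two-dimensional model}
Fix $s\in I$, $c>0$ and $a,\lambda_0\in\R$, and put
\begin{equation}\label{eq:model}
\sigma(t)=\int_s^t\frac1E,\qquad\lambda(t)=\lambda_0+\int_s^tE_c,\qquad\vartheta(t)=\int_s^tE_{cc}.
\end{equation}
Given a positive function $k$, we regard
\[
F_1=fE\,(1+a\vartheta),\qquad F_2=f\,k(\lambda)
\]
as functions of the proper time $\sigma$.

\begin{lemma}\label{lem:model}
Let $f$ and $k$ be locally semiconcave. Wherever they are twice differentiable,
\begin{equation}\label{eq:jacobi}
\frac1{F_1}\frac{d^2F_1}{d\sigma^2}=\frac{f''}f,\qquad
\frac1{F_2}\frac{d^2F_2}{d\sigma^2}=\frac{f''}f+\frac{c^2}{f^4}\Big(ff''-(f')^2+\frac{k''}k\Big),
\end{equation}
as long as $1+a\vartheta>0$. If $f$ is $\F K$-concave and $k$ is $\F\kappa_f$-concave, then $F_1$ and $F_2$ are $\F K$-concave in $\sigma$ on that interval.
\end{lemma}

\begin{proof}
We have $\frac d{d\sigma}=E\frac d{dt}$. Hence $\frac d{d\sigma}(fE)=f'$, $\frac{dE}{d\sigma}=-c^2f'/f^3$, $\frac{d\lambda}{d\sigma}=c/f^2$ and $\frac{d\vartheta}{d\sigma}=(fE)^{-2}$. Therefore
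\[
\frac{dF_1}{d\sigma}=f'(1+a\vartheta)+\frac a{fE},\qquad\frac{dF_2}{d\sigma}=Ef'k+\frac{ck'}f .
\]
A second differentiation gives \eqref{eq:jacobi}. These first derivatives have locally bounded variation. The singular parts of their derivatives are combinations, with positive coefficients, of the singular parts of $f''$ and $k''$, so they are nonpositive.
\end{proof}

\subsection{Intermediate points}
For $\mathcal K\subset\{\tau>0\}$ let
\[
Z_r(\mathcal K)=\{\gamma_r:\gamma\in\TGeo(Y),\ (\gamma_0,\gamma_1)\in\mathcal K\}.
\]
The next lemma adapts an argument of Cavalletti and Huesemann \cite{CH}. It needs no nonbranching assumption.

\begin{lemma}\label{lem:CH}
Let $C,C'\subset Y$ be compact, let $\eta>0$, $r\in(0,1)$ and $\chi\in\R$, and put $\mathcal K=(C\times C')\cap\{\tau\ge\eta\}$. Assume that
\begin{equation}\label{eq:contr}
\m_Y(Z_r(D\times\{y'\}))\ge\chi\,\m_Y(D)\quad\text{whenever $D$ is compact and }D\times\{y'\}\subset\mathcal K .
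\end{equation}
Let $\varphi,\psi$ be continuous functions such that $\Theta(y,y')=\psi(y')-\varphi(y)-\tau(y,y')^p$ is nonnegative on $\mathcal K$. Suppose that for each $y\in C$ there is $y'\in C'$ with $\tau(y,y')>\eta$ and $\Theta(y,y')=0$. Then
\[
\m_Y(Z_r(\mathcal K\cap\{\Theta=0\}))\ge\chi\,\m_Y(C).
\]
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By compactness there are $y_1',\dots,y_n'\in C'$ such that each $y\in C$ satisfies $\tau(y,y_i')>\eta$ and $\Theta(y,y_i')<\epsilon$ for some $i$. Assign to $y$ the least index that minimizes $\Theta(y,y_i')$ among the $i$ with $\tau(y,y_i')\ge\eta$. This defines a Borel partition $(D_i)$ of $C$.

The sets $Z_r(D_i\times\{y_i'\})$ are disjoint. Indeed, suppose that geodesics from $y\in D_i$ to $y_i'$ and from $\tilde y\in D_j$ to $y_j'$, of lengths $\ell$ and $\tilde\ell$, meet at the parameter $r$. Then
\[
\tau(y,y_j')\ge r\ell+(1-r)\tilde\ell\ge\eta,\qquad\tau(\tilde y,y_i')\ge r\tilde\ell+(1-r)\ell\ge\eta .
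\]
Concavity of the $p$-th power gives $\Theta(y,y_j')+\Theta(\tilde y,y_i')\le\Theta(y,y_i')+\Theta(\tilde y,y_j')$. So both indices are minimizing for both points, and $i=j$.

By \eqref{eq:contr} and inner regularity, $Z_r(\mathcal K\cap\{\Theta\le\epsilon\})$ has measure at least $\chi\,\m_Y(C)$. As $\epsilon\downarrow0$, these compact sets decrease to $Z_r(\mathcal K\cap\{\Theta=0\})$.
\end{proof}

\section{Volume along calibrated families of geodesics}\label{sec:vol}

In this section and the next, we assume condition (i) of Theorem \ref{th:main} and fix $p\in(0,1)$.

\begin{definition}
Let $C_0,C_1\subset Y$ be compact with $C_0\times C_1\subset\{\tau>0\}$. Let $\varphi_i:C_i\to\R$ be continuous with $\varphi_1(y_1)-\varphi_0(y_0)\ge\tau(y_0,y_1)^p$. The compact set $G$ of all $\gamma\in\TGeo(Y)$ from $C_0$ to $C_1$ whose endpoints realize equality is called a \emph{calibrated family}.
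\end{definition}

We fix such a family and put $u_\gamma(t)=\varphi_0(\gamma_0)+r_\gamma(t)\ell_\gamma^p$. For $\gamma,\gamma'\in G$ we have
\begin{equation}\label{eq:cal}
u_{\gamma'}(t')-u_\gamma(t)\ge S_{t,t'}\big(r_{\gamma'}(t')-r_\gamma(t),\,d(x_\gamma(t),x_{\gamma'}(t'))\big)
\end{equation}
whenever the right side $S$ is defined, with equality if $\gamma=\gamma'$. Indeed, by Lemma \ref{lem:S},
\[
\varphi_1(\gamma_1')-\varphi_0(\gamma_0)\ge\tau(\gamma_0,\gamma_1')^p\ge r_\gamma(t)\ell_\gamma^p+S+(1-r_{\gamma'}(t'))\ell_{\gamma'}^p .
\]

The \emph{lift} of $\gamma$ is the curve $I_\gamma\ni t\mapsto(t,r_\gamma(t),x_\gamma(t))$ in $I\times(0,1)\times X$. Let $W$ be the union of all lifts, and let $\hat\m$ be the finite measure $dt\otimes dr\otimes\m$ on $W$. The sets $W^n=W\cap\{1/n\le r\le1-1/n\}$ are compact. We write $z=(t,r)$ and $W^n_x=\{z:(z,x)\in W^n\}\subset\R^2$.

\subsection{Regularity at a fixed point of the fiber}

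\begin{lemma}\label{lem:reg}
The quantities $u_\gamma(t)$ and $\xi_\gamma$ depend only on the point of $W$. They define functions $u$ and $\xi$ that are continuous on each $W^n$. On $W_x^n$, the function $u(\cdot,x)$ is the restriction of a $C^{1,1}$ function on $\R^2$ whose differential on $W^n_x$ is
\begin{equation}\label{eq:du}
du=H(t,\xi)\,dt-\xi_1\,dr .
\end{equation}
Moreover, $\xi(\cdot,x)$ is locally Lipschitz on $W_x^n\cap\{\xi_2>0\}$.
\end{lemma}

\begin{proof}
Fix $x$ and $n$. For $\gamma\in G$ consider
\begin{align*}
u^-_\gamma(t,r)&=\varphi_0(\gamma_0)+r^{1-p}\tau(\gamma_0,(t,x))^p,\\
u^+_\gamma(t,r)&=\varphi_1(\gamma_1)-(1-r)^{1-p}\tau((t,x),\gamma_1)^p,
\end{align*}
each defined where the time separation in it is positive. By Lemma \ref{lem:S}, $u_\gamma^-\le u_{\gamma'}^+$ for all $\gamma,\gamma'\in G$.

Suppose the lift of $\gamma$ passes through $(z,x)\in W^n$. By \eqref{eq:dS}, the functions $u^\pm_\gamma$ have the same first order Taylor polynomial $L$ at $z$. Its value at $z$ is $u_\gamma(t)$ and its gradient is $(H(t,\xi_\gamma),-\xi_{\gamma,1})$. By Lemma \ref{lem:S} and compactness, there are $C,\epsilon>0$, independent of $\gamma$ and $z$, with $|u_\gamma^\pm-L|\le C|\cdot-z|^2$ on $B_\epsilon(z)$. For a second such triple $(\gamma',z',L')$, the inequalities $u^-_\gamma\le u^+_{\gamma'}$ and $u^-_{\gamma'}\le u^+_\gamma$ give
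\[
|L-L'|\le C\big(|\cdot-z|^2+|\cdot-z'|^2\big)\quad\text{on }B_\epsilon(z)\cap B_\epsilon(z').
\]
If $z=z'$, then $L=L'$. Since $\xi_2=f\sqrt{H^2-\omega(\xi_1)^2}$, both $u$ and $\xi$ are well defined. They are continuous on $W^n$ because $G$ is compact.

If $\delta=|z-z'|<\epsilon/2$, then $|L-L'|\le5C\delta^2$ on $\bar B_\delta(z)$, and so $|\nabla L-\nabla L'|\le5C\delta$. These are the hypotheses of Whitney's extension theorem in the class $C^{1,1}$. The last assertion follows from the formula for $\xi_2$.
\end{proof}

A point $(z,x)\in W$ with $\xi_2>0$ is \emph{regular} if, for some $n$, $z$ is a density point of $W^n_x$ and $\xi(\cdot,x)|_{W^n_x}$ is differentiable at $z$. The regular points form a Borel set, on which the differential $D\xi$ is Borel and independent of $n$. By the theorems of Rademacher and Fubini, $\hat\m$-a.e.\ point with $\xi_2>0$ is regular. At a regular point we set
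\[
P=\begin{pmatrix}-\partial_{\xi_1}H&1\\-\partial_{\xi_2}H&0\end{pmatrix},\qquad A=D\xi\,P^{-1}.
\]
Note that $\det P=E_c>0$. We call $t\in I_\gamma$ a \emph{regular time} of $\gamma$ if the corresponding point of the lift is regular. We then write $P_t$ and $A_t$ for these matrices, and
\[
\Delta_t(s)=\det\big(1+M(t,s)A_t\big).
\]

\begin{lemma}\label{lem:mono}
Let $s<t$ be regular times of $\gamma$, and let $M=M(s,t)$. Then $A_s$ and $A_t$ are symmetric, and $M^{-1}+A_s$ and $M^{-1}-A_t$ are positive definite. The numbers $\Delta_s(t)$ and $\Delta_t(s)$ are positive, and
\[
\Delta_s(t)\,\Delta_t(s)\ge1 .
\]
\end{lemma}

\begin{proof}
Put $x'=x_\gamma(s)$ and $x''=x_\gamma(t)$. Near $\bar z=((s,r_\gamma(s)),(t,r_\gamma(t)))\in\R^4$ consider
\[
\Psi(z',z'')=u(z'',x'')-u(z',x')-S_{t',t''}(r''-r',d(x',x'')),
\]
where we use the extensions from Lemma \ref{lem:reg}. The function $\Psi$ is $C^{1,1}$. It vanishes at $\bar z$, and by \eqref{eq:cal} it is nonnegative on a set $\Sigma=W^{n'}_{x'}\times W^{n''}_{x''}$ that has density one at $\bar z$.

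We expand $\nabla\Psi$ along $\Sigma$ to first order in the increment $(\delta z',\delta z'')$. Put $v=P_s\delta z'$ and $w=P_t\delta z''$. The increments of $\xi'=\xi(z',x')$ and $\xi''=\xi(z'',x'')$ are $A_sv$ and $A_tw$. Let $\zeta$ solve $\int_{t'}^{t''}\nabla H(\cdot,\zeta)=(r''-r',d(x',x''))$. It equals $\xi_\gamma$ at $\bar z$, and differentiating the equation shows that its increment is $M^{-1}(w-v)$. By \eqref{eq:dS} and \eqref{eq:du}, up to terms of higher order,
\begin{align*}
\nabla_{z'}\Psi&=\big(H(t',\zeta)-H(t',\xi'),\ \xi'_1-\zeta_1\big)=P_s^T\big(A_sv-M^{-1}(w-v)\big),\\
\nabla_{z''}\Psi&=\big(H(t'',\xi'')-H(t'',\zeta),\ \zeta_1-\xi_1''\big)=P_t^T\big(M^{-1}(w-v)-A_tw\big).
\end{align*}
A Lipschitz map that is differentiable at a point along a set of density one is differentiable at that point. So $\Psi$ is twice differentiable at $\bar z$, with $\nabla\Psi(\bar z)=0$. In the variables $(v,w)$ its Hessian is
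\[
\begin{pmatrix}M^{-1}+A_s&-M^{-1}\\-M^{-1}&M^{-1}-A_t\end{pmatrix}.
\]
As a Hessian, this matrix is symmetric. It is positive semidefinite because $\Psi\ge0$ on $\Sigma$. The off-diagonal blocks are invertible, so the diagonal blocks are positive definite. Taking the Schur complement gives $M^{-1}-A_t\ge M^{-1}(M^{-1}+A_s)^{-1}M^{-1}$. It remains to take determinants.
\end{proof}

\subsection{Geodesics with a common label}
Fix $s\in I$. Let $G_s$ be the set of $\gamma\in G$ with $c_\gamma>0$ and $s\in I_\gamma$, and let $W_s$ be the union of their lifts. The \emph{label} of $\gamma\in G_s$ is
\[
\Phi_s=(r_\gamma(s),u_\gamma(s))\in\R^2,
\]
and $G_{s,w}$ is the set of $\gamma\in G_s$ with label $w$.

By Lemma \ref{lem:reg}, a single point of the lift of $\gamma$ determines $I_\gamma$, $r_\gamma$ and $u_\gamma$. So $\Phi_s$ is a function on $W_s$. Explicitly, with $q=(r,0)+\int_t^s\nabla H(\cdot,\xi)$, we have $W_s=\{\xi_2>0,\ 0<q_1<1\}$ and
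\[
\Phi_s=\Big(q_1,\ u+\int_t^sH(\cdot,\xi)-\xi\cdot(q-(r,0))\Big).
\]
For fixed $x$, this map is locally Lipschitz in $z$ on $W_s\cap W^n$. At a regular point $dq=(1+M(t,s)A_t)P_t\,dz$. By \eqref{eq:du}, the differential of the second component is $-\xi\cdot dq$. Hence
\begin{equation}\label{eq:det}
|\det D\Phi_s|=\xi_2\,E_c(t,c)\,|\Delta_t(s)| .
\end{equation}

\begin{lemma}\label{lem:rays}
For every $w\in\R^2$ there is a $1$-Lipschitz function $\phi$ on $X$ such that
\[
\phi(x_\gamma(t))=\lambda_\gamma(t):=\int_s^tE_c(\cdot,c_\gamma)\qquad\text{for all }\gamma\in G_{s,w},\ t\in I_\gamma .
\]
A needle of $\phi$ meets $x_\gamma(I_\gamma)$ for at most one $\gamma\in G_{s,w}$, and in that case it contains $x_\gamma(I_\gamma)$.
\end{lemma}

\begin{proof}
By McShane's extension theorem, it suffices to show that
\[
\lambda_{\gamma'}(t')-\lambda_\gamma(t)\le\delta:=d(x_\gamma(t),x_{\gamma'}(t'))\qquad\text{for }\gamma,\gamma'\in G_{s,w}.
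\]
Let $t<s<t'$ and $\rho=r_{\gamma'}(t')-r_\gamma(t)$. Since the labels agree, \eqref{eq:super} gives
\[
S_{t,t'}(\rho,\lambda_{\gamma'}(t')-\lambda_\gamma(t))\ge\big(u_\gamma(s)-u_\gamma(t)\big)+\big(u_{\gamma'}(t')-u_{\gamma'}(s)\big)=u_{\gamma'}(t')-u_\gamma(t).
\]
If the claim failed, $S_{t,t'}(\rho,\delta)$ would be strictly larger than the left side, contradicting \eqref{eq:cal}. By continuity the claim holds for $t\le s\le t'$. If $t,t'\ge s$, it follows that
\[
\lambda_{\gamma'}(t')\le d(x_\gamma(s),x_{\gamma'}(t'))\le\lambda_\gamma(t)+\delta .
\]
The case $t,t'\le s$ is symmetric, and the case $t'\le s\le t$ is trivial.

If $X_\alpha$ meets the open segment $x_\gamma(I_\gamma)$, then this segment lies in $\overline{X_\alpha}$ by Theorem \ref{th:needles}, and hence in $X_\alpha$. So $x_\gamma(s)$ is the zero of $\phi$ on $X_\alpha$. Together with $s$ and $w_1$, it determines a point of the lift, and therefore $\xi_\gamma$, $I_\gamma$, $r_\gamma$ and $\lambda_\gamma$. Since $\phi$ is injective on $X_\alpha$, this determines $\gamma$.
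\end{proof}

\subsection{The volume distortion}

\begin{theorem}\label{th:J}
There are a finite measure $\q$ on $G$ and a bounded Borel function $(\gamma,r)\mapsto J_\gamma(r)$ on $G\times[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] If $\mathcal E\subset G$ is compact, then $\m_Y(e_r(\mathcal E))=\int_{\mathcal E}J_\gamma(r)\,d\q(\gamma)$ for a.e.\ $r$.
\item[(b)] For $\q$-a.e.\ $\gamma$, the function $J_\gamma$ is continuous on $[0,1]$ and positive on $(0,1)$, and
\begin{equation}\label{eq:J}
J_\gamma(r)^{\frac1{N+1}}\ge\tau^{(1-r)}_{NK,N+1}(\ell_\gamma)J_\gamma(0)^{\frac1{N+1}}+\tau^{(r)}_{NK,N+1}(\ell_\gamma)J_\gamma(1)^{\frac1{N+1}} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (1)} \emph{Almost every point lies on only one lift.}
Let $B\subset W$ be the $\sigma$-compact set of points that lie on two different lifts. A geodesic with $c_\gamma=0$ is determined by any point of its lift, so $\xi_2>0$ on $B$.

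Fix $s$ and put $\n=|\det D\Phi_s|\,\hat\m|_{W_s}$. We apply the area formula for each $x$ and then Fubini's theorem. This gives $\n=\int_{\R^2}\n_w\,dw$, where
\[
\n_w(\Omega)=\int_X\#\{z:(z,x)\in\Omega\cap W_s,\ \Phi_s(z,x)=w\}\,d\m(x).
\]
Fix $w$, and let $\phi$ be as in Lemma \ref{lem:rays}. The set $O_w=\bigcup_{\gamma\in G_{s,w}}x_\gamma(I_\gamma)$ lies in $\mathcal T_\phi$. So $\m$-a.e.\ $x\in O_w$ lies on a needle, and then $x=x_\gamma(t)$ for exactly one pair $(\gamma,t)$ with $\gamma\in G_{s,w}$. Thus $\n_w$ is the image of $\m|_{O_w}$ under $x\mapsto(t,r_\gamma(t),x)$, and $\n_w(B)=0$. Hence $\n(B)=0$. Also $\n$ is finite, because the labels and the sets $O_w$ are uniformly bounded.

Since $\Delta_t(s)\to1$ as $s\to t$, formula \eqref{eq:det} shows that every regular point lies in $W_s\cap\{\det D\Phi_s\ne0\}$ for some rational $s$. We conclude that $\hat\m(B)=0$.

Let $\Gamma:W\setminus B\to G$ be the Borel map that sends a point to its geodesic. Put $\q=\Gamma_\sharp\hat\m$, and regard the conditional probabilities $\hat\m^\gamma$ as measures on $I_\gamma$.

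\smallskip\noindent
{\bf (2)} \emph{A change-of-variables formula.}
For fixed $s$ and $w$, disintegrate $\m|_{O_w}$ along the needles of $\phi$. By Lemma \ref{lem:rays}, the needles that meet $O_w$ correspond injectively to geodesics in $G_{s,w}$. By Theorem \ref{th:needles}, the conditional probabilities of $\n_w$ with respect to $\Gamma$ therefore have the form
\[
h(\lambda_\gamma(t))\,E_c(t,c_\gamma)\,dt,\qquad h\text{ a $\kappa_f$-density on }\lambda_\gamma(I_\gamma).
\]
Having this form is a Borel property. By Remark \ref{rem:cond}, the conditional probabilities of $\n$ have it too. They are the normalizations of $|\det D\Phi_s|\,\hat\m^\gamma$.

We combine this with \eqref{eq:det}. For $\q$-a.e.\ $\gamma$ with $c_\gamma>0$, the measure $\hat\m^\gamma$ is concentrated on regular times, and for every rational $s\in I_\gamma$
\begin{equation}\label{eq:cov}
|\Delta_t(s)|\,\hat\m^\gamma(dt)=h_s(\lambda(t))\,dt .
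\end{equation}
Here $\lambda$ is a fixed primitive of $E_c(\cdot,c_\gamma)$, and $h_s$ is either zero or a $\kappa_f$-density on $\lambda(I_\gamma)$.

Fix such a $\gamma$. The sets $\{t:\Delta_t(s)\ne0\}$ with $s\in I_\gamma$ rational cover the regular times. So $\hat\m^\gamma=j\,dt$, some $h_s$ is nonzero, and $j>0$ a.e. Choose a set $R\subset I_\gamma$ of full Lebesgue measure, consisting of regular times, on which $j>0$ and $j(t)|\Delta_t(s)|=h_s(\lambda(t))$ for all rational $s\in I_\gamma$.

Now let $s\in R$, and take rational $s_n\to s$. For every $t\in R$, the values $h_{s_n}(\lambda(t))$ converge to $j(t)\Delta_t(s)$, which is positive by Lemma \ref{lem:mono}. Inequality \eqref{eq:3pt} passes to the limit on the dense set $\lambda(R)$. So there is a $\kappa_f$-density $h_s$ with $j(t)\Delta_t(s)=h_s(\lambda(t))$ on $R$. Lemma \ref{lem:mono} now gives
\begin{equation}\label{eq:barrier}
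j(t)\le h_s(\lambda(t))\,\Delta_s(t)\quad\text{for all }s,t\in R,\text{ with equality for }t=s .
\end{equation}

\smallskip\noindent
{\bf (3)} \emph{Comparison with the model.}
Put
\begin{equation}\label{eq:defJ}
J_\gamma(r_\gamma(t))=f(t)^Nj(t)/r_\gamma'(t)=\ell_\gamma f^NE\,j .
\end{equation}
Fix $s\in R$ and write $Q^TA_sQ=(a_{ik})$. By \eqref{eq:H} and \eqref{eq:model}, $M(s,t)=Q\diag(\sigma,\vartheta)Q^T$. Since $\sigma\vartheta\ge0$,
\[
\Delta_s(t)=(1+a_{11}\sigma)(1+a_{22}\vartheta)-a_{12}^2\sigma\vartheta\le(1+a_{11}\sigma)(1+a_{22}\vartheta).
\]
By Lemma \ref{lem:mono}, for $t\in R$ the matrix $\diag(1/\sigma,1/\vartheta)+(a_{ik})$ is positive definite if $t>s$ and negative definite if $t<s$. So both factors on the right are positive on $R$. They are monotone, hence positive on all of $I_\gamma$.

Take $a=a_{22}$ and $k=h_s^{1/(N-1)}$ in Lemma \ref{lem:model}. Then \eqref{eq:barrier} becomes
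\[
J_\gamma\circ r_\gamma\le F_0F_1F_2^{N-1}\quad\text{on $R$, with equality at }s .
\]
As functions of proper time, $F_0=\ell_\gamma(1+a_{11}\sigma)$ is affine and $F_1,F_2$ are $\F K$-concave. Also $\ell_\gamma<\pi_K$, because a positive $\F K$-concave $f$ forces $|I|\le\pi_K$.

Let $r_0<r_1$ in $r_\gamma(R)$, with $r:=r_\gamma(s)=(1-\theta)r_0+\theta r_1$ and $\theta\in(0,1)$. We apply \eqref{eq:3pt} to the three factors and then H\"older's inequality with weights $\frac1{N+1},\frac1{N+1},\frac{N-1}{N+1}$. With $L=(r_1-r_0)\ell_\gamma$ we obtain
\begin{equation}\label{eq:Jloc}
J_\gamma(r)^{\frac1{N+1}}\ge\tau^{(1-\theta)}_{NK,N+1}(L)J_\gamma(r_0)^{\frac1{N+1}}+\tau^{(\theta)}_{NK,N+1}(L)J_\gamma(r_1)^{\frac1{N+1}} .
\end{equation}
Since $s$ was arbitrary, this holds for all $r_0<r<r_1$ in a set of full measure.

\smallskip\noindent
{\bf (4)} \emph{Geodesics with $c_\gamma=0$.}
Fix rational $t_0<s<t_1$ and $x\in X$. Consider the $\gamma\in G$ with $x_\gamma\equiv x$ and $[t_0,t_1]\subset I_\gamma$. By Lemma \ref{lem:reg}, their lifts are disjoint line segments $r=\rho+(t-s)\eta(\rho)$, indexed by $\rho=r_\gamma(s)$. Disjointness over $[t_0,t_1]$ forces $\eta$ to be Lipschitz. So Lebesgue measure on their union over $(t_0,t_1)$ is $(1+(t-s)\eta'(\rho))\,dt\,d\rho$.

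We apply Remark \ref{rem:cond} with $\Phi=x$. It shows that, for $\q$-a.e.\ $\gamma$ with $c_\gamma=0$, the measure $\hat\m^\gamma$ has an affine density $j$, which is then positive on $I_\gamma$. Formula \eqref{eq:defJ} reads $J_\gamma\circ r_\gamma=\ell_\gamma jf^N$, and H\"older's inequality again gives \eqref{eq:Jloc}.

\smallskip\noindent
{\bf (5)} \emph{Conclusion.}
The $\tau$-coefficients dominate the $\sigma$-coefficients. So by \eqref{eq:Jloc}, $J_\gamma^{1/(N+1)}$ agrees a.e.\ with a positive $\F\kappa$-concave function on $(0,1)$, where $\kappa=NK\ell_\gamma^2/(N+1)$. We choose this version and extend it continuously to $[0,1]$. Then \eqref{eq:J} holds.

The function $J$ is Borel, being a limit of averages. Inequality \eqref{eq:3pt} gives
\[
\max J_\gamma\le C\int_0^1J_\gamma\,dr=C\int f^Nd\hat\m^\gamma
\]
with $C$ independent of $\gamma$, so $J$ is bounded. Finally, $f^N\hat\m$ is the restriction of $dr\otimes\m_Y$ to $W$, and $\hat\m(B)=0$. Hence the two sides of (a) have the same integral over every subinterval of $(0,1)$.
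\end{proof}

\section{From the fiber to the cone}\label{sec:suff}

Theorem \ref{th:J} identifies $J$ only at almost every parameter, and we need it at the endpoints. For this a rough contraction estimate suffices. Its proof is the two-dimensional localization of \cite{CKS}.

\begin{lemma}\label{lem:contr}
For every compact $\mathcal K\subset\{\tau>0\}$, the estimate \eqref{eq:contr} holds with constants $\chi(r)$ that tend to $1$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $y'=(t',x')$ and $\phi=d(x',\cdot)$. The needles of $\phi$ cover almost all of $X$, and $\phi(X_\alpha)=(0,L_\alpha)$. In the coordinates $(t,\lambda)=(t,\phi)$ on $I\times X_\alpha$, we have $\m_Y=f^Nh_\alpha\,dt\,d\lambda\,d\mathfrak p$. An $r$-intermediate point between $(t,\lambda)$ and $y'$ is $(t_r,\lambda_r)$, where
\[
\int_t^{t'}E_c(\cdot,c)=\lambda,\qquad\int_t^{t_r}\frac1E=r\int_t^{t'}\frac1E,\qquad\lambda_r=\int_{t_r}^{t'}E_c .
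\]
The map $(t,\lambda)\mapsto(t_r,\lambda_r)$ is injective, since the image determines $c$ and the length. It is jointly $C^1$ in $(r,t,\lambda,t')$ on the set $|\lambda|<\int_t^{t'}f^{-1}$. It is the identity for $r=0$ and preserves $\{\lambda=0\}$. So its Jacobian, $f(t_r)/f(t)$ and $\lambda_r/\lambda$ all tend to $1$ as $r\to0$, uniformly on $\mathcal K$.

With $\kappa=\min\{\kappa_f,0\}$, inequality \eqref{eq:3pt} gives
\[
h_\alpha(\lambda_r)\ge(\sin_\kappa\lambda_r/\sin_\kappa\lambda)^{N-1}h_\alpha(\lambda).
\]
It remains to change variables in each $I\times X_\alpha$ and to integrate in $\alpha$.
\end{proof}

\begin{proposition}\label{prop:all}
Let $G$ be a calibrated family, and put $\q_r=J_\cdot(r)\,\q$. For every $r\in[0,1]$ we have $(e_r)_\sharp\q_r=\m_Y|_{e_r(G)}$, and $\m_Y$-a.e.\ point of $e_r(G)$ has exactly one preimage in $G$.
\end{proposition}

\begin{proof}
{\bf (1)} For compact $\mathcal E\subset G$, the function $r\mapsto\m_Y(e_r(\mathcal E))$ is upper semicontinuous, and $r\mapsto\q_r(\mathcal E)$ is continuous. They agree a.e., so $\m_Y(e_r(\mathcal E))\ge\q_r(\mathcal E)$ for all $r$. Hence
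\begin{equation}\label{eq:le}
(e_r)_\sharp\q_r\le\m_Y\qquad\text{for all }r\in[0,1].
\end{equation}

\noindent
{\bf (2)} Let $0\le a<b\le1$, let $D\subset Y$ be compact, and put $\mathcal E=\{\gamma\in G:\gamma_b\in D\}$. We apply Lemma \ref{lem:CH} to $C=e_a(\mathcal E)$, $C'=e_b(\mathcal E)$, $\eta=\frac12(b-a)\min_G\ell_\gamma$ and
\[
\varphi(\gamma_a)=\frac{\varphi_0(\gamma_0)+a\ell_\gamma^p}{(b-a)^{1-p}},\qquad\psi(\gamma_b)=\frac{\varphi_0(\gamma_0)+b\ell_\gamma^p}{(b-a)^{1-p}} .
\]
These functions are well defined and continuous, by Lemma \ref{lem:reg} and the continuity of $\varphi_0,\varphi_1$. For $\gamma,\gamma'\in\mathcal E$ with $\tau(\gamma_a,\gamma_b')=(b-a)l>0$, we have
\begin{align*}
a\ell_\gamma^p+(b-a)l^p+(1-b)\ell_{\gamma'}^p&\le\big(a\ell_\gamma+(b-a)l+(1-b)\ell_{\gamma'}\big)^p\\
&\le\tau(\gamma_0,\gamma_1')^p\le\varphi_1(\gamma_1')-\varphi_0(\gamma_0).
\end{align*}
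This says that $\Theta(\gamma_a,\gamma_b')\ge0$. If $\Theta(\gamma_a,\gamma_b')=0$, all three inequalities are equalities. Then $\gamma|_{[0,a]}$, any geodesic from $\gamma_a$ to $\gamma_b'$, and $\gamma'|_{[b,1]}$ join to an element of $\mathcal E$. Lemmas \ref{lem:CH} and \ref{lem:contr} therefore give
\[
\m_Y(e_{a+r(b-a)}(\mathcal E))\ge\chi(r)\,\m_Y(e_a(\mathcal E)).
\]
Let $r\to0$ along values for which Theorem \ref{th:J}(a) applies. We get $\q_a(\mathcal E)\ge\m_Y(e_a(\mathcal E))$, and with \eqref{eq:le},
\begin{equation}\label{eq:box}
(e_a)_\sharp(\q_a|_{\mathcal E})=\m_Y|_{e_a(\mathcal E)} .
\end{equation}
Condition (i) is invariant under reversing the time orientation, so \eqref{eq:box} also holds for $a>b$.

\smallskip\noindent
{\bf (3)} The choice $D=e_b(G)$ gives the first assertion. For disjoint compact sets $D$ and $\tilde D$, \eqref{eq:le} and \eqref{eq:box} show that $e_a(\mathcal E)\cap e_a(\tilde{\mathcal E})$ is $\m_Y$-null. Two different geodesics that agree at $a$ differ at some rational $b\neq a$. There they are separated by disjoint compact balls from a fixed countable family. This proves the second assertion.
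\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
{\bf (1)} Suppose first that $\nu$ is a finite measure on a calibrated family $G$, with absolutely continuous marginals at $0$ and $1$. By Proposition \ref{prop:all}, whenever $(e_r)_\sharp\nu$ has a density $\rho_r$, we have
\[
\nu=\rho_r(\gamma_r)J_\gamma(r)\,\q .
\]
For $r=0$ this shows $\nu\ll\q$. For $r\in(0,1)$ we then have $\nu\ll\q_r$, so $\rho_r$ exists. Thus the three products $\rho_0(\gamma_0)J_\gamma(0)$, $\rho_r(\gamma_r)J_\gamma(r)$ and $\rho_1(\gamma_1)J_\gamma(1)$ agree and are positive $\nu$-a.e. So \eqref{eq:J} is the same as \eqref{eq:density}. Moreover, $e_r$ is injective outside a $\nu$-null set.

\smallskip\noindent
{\bf (2)} In general, fix a countable neighborhood base of $Y$ consisting of compact balls. Enumerate the products $C_0^i\times C_1^i\subset\{\tau>0\}$ whose factors are unions of two such balls. Let $\nu^i$ be the restriction of $\nu$ to the geodesics from $C_0^i$ to $C_1^i$. These sets of geodesics cover $\TGeo(Y)$.

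Every coupling of the marginals of $\nu^i$ is causal, so $(e_0,e_1)_\sharp\nu^i$ is optimal among all of them. By Kantorovich duality for a continuous cost on compact sets \cite[Theorem 5.10]{Vi}, $\nu^i$ is concentrated on a calibrated family. Step (1) applies to $\nu^i$ and yields densities $\rho_r^i$. In particular, $(e_r)_\sharp\nu\ll\m_Y$.

Let $r\in(0,1)$. If $\gamma_r=\gamma_r'$, then $\{\gamma_0,\gamma_0'\}\times\{\gamma_1,\gamma_1'\}\subset\{\tau>0\}$. So both geodesics belong to one of the chosen products. After countably many null sets are removed, $e_r$ is therefore injective on a Borel set of full $\nu$-measure. It follows that $\rho_r(\gamma_r)=\rho_r^i(\gamma_r)$ for $\nu^i$-a.e.\ $\gamma$. Since $\rho_0\ge\rho_0^i$ and $\rho_1\ge\rho_1^i$, we obtain \eqref{eq:density}. Intersecting the sets of injectivity over all rational $r$ gives a timelike nonbranching set of full measure.
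\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
By measurable selection, an optimal coupling concentrated on $\{\tau>0\}$ lifts to a plan $\nu$ as in Theorem \ref{th:density}. By H\"older's inequality and \cite[Lemma 1.2]{St}, inequality \eqref{eq:density} remains true when the dimension $N+1$ is replaced by any $n'\ge N+1$. Integrating against $\nu$ gives $\TCD_p(NK,N+1)$.

For the entropic condition we argue as in \cite{EKS}. Replace the coefficients in \eqref{eq:density} by the smaller $\sigma$-coefficients and take logarithms. The function
\[
(a,b,\kappa)\mapsto\log\big(\sigma^{(1-r)}_{\kappa,1}(1)e^a+\sigma^{(r)}_{\kappa,1}(1)e^b\big)
\]
is convex \cite[Lemma 2.11]{EKS}. Jensen's inequality with respect to $\nu$, with $\kappa=NK\ell_\gamma^2/(N+1)$, gives $\TCD_p^e(NK,N+1)$.
\end{proof}

\section{From the cone to the fiber}\label{sec:nec}

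We now assume (iii), and $f$ is merely continuous. We use (iii) only through the following consequence of Jensen's inequality. Let $\mu_0,\mu_1$ have bounded densities and compact supports with $\spt\mu_0\times\spt\mu_1\subset\{\tau>0\}$. Then there is an $\ell_p$-optimal dynamical plan such that $\mu_r(D)=1$ implies
\begin{equation}\label{eq:BM}
\m_Y(D)^{\frac1{N+1}}\ge\underline\sigma^{(1-r)}\|\rho_0\|_\infty^{-\frac1{N+1}}+\underline\sigma^{(r)}\|\rho_1\|_\infty^{-\frac1{N+1}} .
\end{equation}
Here $\underline\sigma^{(r)}$ is the infimum of $\sigma^{(r)}_{NK,N+1}\circ\tau$ over $\spt\mu_0\times\spt\mu_1$.

\subsection{Restriction to a family of geodesics}
The next lemma is a variant of the localization argument in \cite{CM17,CM24}.

\begin{lemma}\label{lem:restr}
Let $\n$ be a finite measure on a Borel family $\mathcal G$ of disjoint timelike geodesics $g:[\sigma_-,\sigma_+]\to Y$, parametrized by proper time. Assume the following.
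\begin{enumerate}
\item[(a)] $\tau(g(\sigma),\tilde g(\sigma'))\le\sigma'-\sigma$ for $g,\tilde g\in\mathcal G$ and $\sigma<\sigma'$. If equality holds, then $g=\tilde g$, and $g$ is the only geodesic between these two points.
\item[(b)] On the union of the geodesics, $\m_Y=\int g_\sharp(\mathcal J_g\,d\sigma)\,d\n(g)$ with positive continuous functions $\mathcal J_g$.
\end{enumerate}
Then $\mathcal J_g^{1/N}$ is $\F K$-concave for $\n$-a.e.\ $g$.
\end{lemma}

\begin{proof}
Let $\mathcal G_\epsilon$ be the set of $\tilde g$ for which $(\tilde g,\mathcal J_{\tilde g})$ is uniformly $\epsilon$-close to $(g,\mathcal J_g)$. By separability, a.e.\ $g$ satisfies $\n(\mathcal G_\epsilon)>0$ for all $\epsilon>0$. Fix such a $g$.

Take nearby interior points $\sigma_0<\sigma_1$ and an affine function $b$ that is positive on $[\sigma_0,\sigma_1]$. Put $\sigma_r=(1-r)\sigma_0+r\sigma_1$ and
\[
D_r=\{\tilde g(\sigma):\tilde g\in\mathcal G_\epsilon,\ \sigma_r\le\sigma\le\sigma_r+\epsilon b(\sigma_r)\}.
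\]
For $i=0,1$, let $\mu_i$ be the normalization of $d\sigma\otimes\n$ on $D_i$. For small $\epsilon$, \eqref{eq:BM} applies to this pair.

Any coupling can be replaced by one that moves along the curves of $\mathcal G$ and induces the same law of $(\sigma,\sigma')$. By (a), every optimal dynamical plan therefore moves along these curves, and so $\mu_r(D_r)=1$. As $\epsilon\to0$,
\[
\m_Y(D_r)=(1+o(1))\,\epsilon\,\n(\mathcal G_\epsilon)\,(b\mathcal J_g)(\sigma_r),
\]
and $\|\rho_i\|_\infty^{-1}$ has the same expansion with $r=i$. Hence \eqref{eq:BM} shows that $(b\mathcal J_g)^{1/(N+1)}$ is $\F\frac{NK}{N+1}$-concave where $b>0$.

Let $\tilde k\in C^2$ touch $\mathcal J_g^{1/N}$ from below at some point, and let $b$ be its tangent line there. At that point $(b\tilde k^N)^{1/(N+1)}$ has value $\tilde k$ and second derivative $\frac N{N+1}\tilde k''$. So $\tilde k''+K\tilde k\le0$.
\end{proof}

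We apply the lemma to the curves $\sigma\mapsto(\sigma,x)$, with $x$ in a ball and $\mathcal J=f^N$. This shows that \emph{$f$ is $\F K$-concave}. In particular, $f$ is locally Lipschitz.

\subsection{A measure contraction property for the fiber}
Before we can use Theorem \ref{th:needles}, we need some curvature bound on $X$.

\begin{proposition}\label{prop:mcp}
$X$ satisfies $\MCP(-C,C+1)$ for some $C>0$.
\end{proposition}

\begin{proof}
Fix $o\in X$. For $D\subset X$, let $D^\delta$ be the set of points reached from $D$ by moving the distance $\delta$ along a geodesic towards $o$. The constants below do not depend on $o$ or $D$.

\smallskip\noindent
{\bf (1)} Fix $I_0=[t_0,t_*]\subset I$ and $\ell>0$ with $\ell\max_{I_0}E(\cdot,1)<t_*-t_0$. Consider a geodesic with constant $c\in(0,1]$ that starts at a base coordinate $t\ge t_0$ close to $t_0$. After proper time $r\ell$, it has reached the base coordinate $t_r(t)$ and covered the distance $\delta_r(t)$ in the fiber. For some $c_0\ge1$,
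\[
t_r'(t)=E(t_r,c)/E(t,c),\qquad cr/c_0\le\delta_r(t)\le c_0cr .
\]
Let $D$ be compact with $d(o,D)\ge\lambda>0$. Choose $c=\min\{1,\lambda\}/(2c_0)$ and put
\[
V(t,x)=\int_{t_0}^tE(\cdot,c)+c\,d(o,x),\qquad\varphi=p\ell^{p-1}V,\qquad\psi=\varphi+(1-p)\ell^p .
\]
By \eqref{eq:tau}, $V(y')-V(y)\ge\tau(y,y')$ for $y\ll y'$. So the function $\Theta$ of Lemma \ref{lem:CH} is nonnegative on $\{\tau>0\}$. It vanishes exactly when the geodesics from $y$ to $y'$ have length $\ell$ and constant $c$, and move towards $o$.

We apply Lemma \ref{lem:CH} to the compact sets $[t_0,t_0+\epsilon]\times D$ and $I_0\times\{d(\cdot,D)\le1\}$, with $\eta=\ell/2$. Hypothesis \eqref{eq:contr} holds with $\chi=1-c_1r$. This follows from \eqref{eq:BM}, with $\mu_0$ uniform on the given compact set and $\mu_1$ uniform on a ball that shrinks to $y'$. We obtain
\[
\int_{t_0}^{t_0+\epsilon}f(t_r(t))^N\,t_r'(t)\,\m(D^{\delta_r(t)})\,dt\ge(1-c_1r)\,\m(D)\int_{t_0}^{t_0+\epsilon}f^Ndt .
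\]
The function $\delta\mapsto\m(D^\delta)$ is upper semicontinuous, and $f$ is Lipschitz on $I_0$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $\m(D^{\delta_r(t_0)})\ge(1-c_2r)\m(D)$. Consequently
\[
\m(D^\delta)\ge(1-C\delta\coth\lambda)\,\m(D)\qquad\text{for }0<\delta<c/c_0 .
\]
We iterate this estimate using $(D^\delta)^{\delta'}\subset D^{\delta+\delta'}$, and let the step size tend to zero. This gives
\begin{equation}\label{eq:transl}
\m(D^\delta)\ge\Big(\frac{\sinh(\lambda-\delta)}{\sinh\lambda}\Big)^C\m(D)\qquad\text{for }0<\delta<\lambda\le d(o,D).
\end{equation}
By inner regularity, \eqref{eq:transl} holds for Borel sets $D$.

\smallskip\noindent
{\bf (2)} Let $\theta\in(0,1)$ and let $D\not\ni o$ be compact. Let $D_\theta$ be the set of points that lie on a geodesic from some $x\in D$ to $o$, at distance $\theta d(o,x)$ from $o$. For $0<b<\epsilon$ put $\lambda_j=b+j\epsilon$ and
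\[
D(j)=D\cap\{\lambda_j\le d(o,\cdot)<\lambda_j+\theta\epsilon\}.
\]
The sets $D(j)^{(1-\theta)\lambda_j}$ lie in the disjoint annuli $\{\theta\lambda_j\le d(o,\cdot)<\theta\lambda_{j+1}\}$. They also lie in the $\epsilon$-neighborhood of $D_\theta$. We sum \eqref{eq:transl} over $j$, average over $b$, and let $\epsilon\to0$. The result is
\begin{equation}\label{eq:homot}
\m(D_\theta)\ge\int_D\theta\Big(\frac{\sinh(\theta d(o,x))}{\sinh d(o,x)}\Big)^Cd\m(x)=\int_D\tau^{(\theta)}_{-C,C+1}(d(o,x))^{C+1}d\m(x).
\end{equation}
This extends to all Borel sets $D$, since $o$ is fixed by the contraction and no other point is mapped to $o$.

By \eqref{eq:homot}, $\m$ is qualitatively nondegenerate in the sense of \cite{CH}. For essentially nonbranching spaces with this property, Kell \cite{Kell} proved that a $W_2$-optimal dynamical plan with absolutely continuous first marginal is unique. Hence $\m$-a.e.\ $x$ is joined to $o$ by a unique geodesic. Thus the contraction is given a.e.\ by a map. Applied to preimages under this map, \eqref{eq:homot} is the defining inequality of $\MCP(-C,C+1)$.
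\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem \ref{th:main}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
We already know that $f$ is $\F K$-concave. Let $\phi:X\to\R$ be $1$-Lipschitz. By Proposition \ref{prop:mcp}, it has a needle decomposition as in Theorem \ref{th:needles}(a). We write $X_\alpha(\lambda)$ for the point of $X_\alpha$ where $\phi=\lambda$, and $k_\alpha=h_\alpha^{1/(N-1)}$. Fix $s\in I$ at which $f$ is twice differentiable.

\smallskip\noindent
{\bf (1)} Given $c>0$ and $a,\lambda_0\in\R$, put $\hat c(z)=c+a(z-\lambda_0)$ for $z\in\R$, and
\[
\Lambda(t,z)=z+\int_s^tE_c(\cdot,\hat c(z)),\qquad v(t,\Lambda(t,z))=\int_s^t\frac1{E(\cdot,\hat c(z))}-\int_{\lambda_0}^z\hat c .
\]
We have $\partial_z\Lambda=1+a\int_s^tE_{cc}$ and $0<E_{cc}\le f^{-2}$. So $(t,z)\mapsto(t,\Lambda)$ is a $C^1$ diffeomorphism of a strip $I'\times\R$ around $\{t=s\}$. On this strip $v$ is well defined, and differentiation gives $dv=E\,dt-\hat c\,d\Lambda$.

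Put $V(t,x)=v(t,\phi(x))$. Along a causal curve $(t,\beta(t))$ over $I'$, inequality \eqref{eq:CS} yields
\[
\frac d{dt}V=E-\hat c\,(\phi\circ\beta)'\ge\sqrt{1-f^2((\phi\circ\beta)')^2}\ge\sqrt{1-f^2|\beta'|^2}.
\]
Equality holds a.e.\ if and only if $\phi\circ\beta=\Lambda(\cdot,z)$ for some $z$ and $|\beta'|=|(\phi\circ\beta)'|$. In that case $\beta$ stays in $R_\phi(x)$, where $x$ is its initial point.

\smallskip\noindent
{\bf (2)} Let $\eta>0$, and consider the needles with $[\lambda_0-\eta,\lambda_0+\eta]\subset\phi(X_\alpha)$. For small $\epsilon>0$, take the curves $t\mapsto(t,X_\alpha(\Lambda(t,z)))$ with $|z-\lambda_0|<\epsilon$, parametrized by $\sigma=V\in[-\epsilon,\epsilon]$. The number $\epsilon$ can be chosen independently of $\alpha$ and locally uniformly in $(c,a,\lambda_0,\eta)$.

By step (1) and Theorem \ref{th:needles}(a), these curves satisfy hypothesis (a) of Lemma \ref{lem:restr}. They satisfy hypothesis (b) with $\n=dz\otimes\mathfrak p$ and
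\[
\mathcal J=f^Nh_\alpha(\Lambda)\,E\,\partial_z\Lambda .
\]
So $\mathcal J^{1/N}$ is $\F K$-concave for a.e.\ $(z,\alpha)$. By continuity, for a.e.\ $\alpha$ this also holds at $z=\lambda_0$. There $\mathcal J=F_1F_2^{N-1}$, in the notation of Lemma \ref{lem:model} with $k=k_\alpha$.

We do this for all rational $(c,a,\lambda_0,\eta)$ and use continuity once more. The conclusion is that, for a.e.\ $\alpha$ and for all $c>0$, $a\in\R$ and $\lambda_0\in\phi(X_\alpha)$, the function $(F_1F_2^{N-1})^{1/N}$ is $\F K$-concave near $\sigma=0$.

\smallskip\noindent
{\bf (3)} Fix such an $\alpha$, and let $\tilde k\in C^2$ touch $k_\alpha$ from below at $\lambda_0$. Put $\tilde F_2=f\tilde k(\lambda)$. At $\sigma=0$ we have $dF_1/d\sigma=f'+a/(fE)$. So for each $c$ we can choose $a$ such that $F_1$ and $\tilde F_2$ have the same logarithmic derivative there.

The function $(F_1\tilde F_2^{N-1})^{1/N}$ touches an $\F K$-concave function from below at $\sigma=0$. By the choice of $a$ and \eqref{eq:jacobi}, this gives
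\[
\frac{f''(s)}{f(s)}+\frac{N-1}N\,\frac{c^2}{f(s)^4}\Big(f(s)f''(s)-f'(s)^2+\frac{\tilde k''(\lambda_0)}{\tilde k(\lambda_0)}\Big)\le-K .
\]
Letting $c\to\infty$, we see that the bracket is nonpositive. Hence a.e.\ $h_\alpha$ is a $\kappa(s)$-density, where $\kappa(s)=f(s)f''(s)-f'(s)^2$.

\smallskip\noindent
{\bf (4)} Choose points $s_n$ of twice differentiability with $\kappa(s_n)\to\kappa_f$. A $\kappa$-density lives on an interval of length at most $\pi_\kappa$, and the needles of $d(o,\cdot)$ have positive length and cover almost all of $X$. So $\kappa_f<\infty$. Passing to the limit in \eqref{eq:3pt}, we find that for every $\phi$ almost every $h_\alpha$ is a $\kappa_f$-density. By Theorem \ref{th:needles}(b), $X$ satisfies $\CD((N-1)\kappa_f,N)$.
\end{proof}

\end{document}
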